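\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\bm}{\boldsymbol{m}}
\newcommand{\bmu}{\boldsymbol{\mu}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of the duality principle in spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Auffinger and Chen found a Legendre duality between the limiting free energy of a disordered system and that of its squared Hamiltonians. We give a short proof, based on one moment bound and on completing a square. The inversion formula is obtained in full, and without the original differentiability assumption. The direct formula was stated for all positive sequences $(m_p)$, and it is false in that generality. We prove it when $\sum_p2^{-p}/m_p<\infty$ and show that this range is the largest possible. It holds for all positive sequences if the number of Hamiltonians is sent to infinity after the volume.
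\end{abstract}

\section{Introduction}

In classical statistical mechanics, a limiting free energy is a supremum of energy plus entropy. For mean field spin glasses it is instead an infimum, given by the formula that Parisi \cite{Parisi} predicted and that was proved by Guerra \cite{G03}, Talagrand \cite{Talagrand} and Panchenko \cite{Panchenko}. Guerra \cite{G15} proposed to explain this inversion by the concavity of the free energy in the square of the inverse temperature. Auffinger and Chen \cite{AC15} confirmed his proposal for the mixed $p$-spin model.

In a second paper \cite{AC}, they identified the conjugate function. For a single Hamiltonian $H_N$, let $F(\beta)$ and $V(m)$ be the limiting free energies of $\beta H_N$ and $H_N^2/(2Nm)$. Their duality principle says that
\[
V(m)=\sup_{\beta>0}\Bigl(F(\beta)-\frac{\beta^2m}{2}\Bigr),
\qquad
F(\beta)=\inf_{m>0}\Bigl(V(m)+\frac{\beta^2m}{2}\Bigr),
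\]
where the second formula requires the concavity. Their main result, \cite[Theorem 1]{AC}, asserts the same for an infinite sequence of Hamiltonians $(H_{N,p})_{p\geq1}$. (Statements and numbering refer to the arXiv version.) The only proof we know of is the original one. It goes through a Borel--Cantelli lemma, a continuity lemma based on Gibbs averages, a finite dimensional formula obtained by cutting up the configuration space, and a passage to infinitely many components.

This note gives a shorter proof. We bound each $H_{N,p}/N$ by one random variable that does not depend on $N$. A single finite set of temperatures then linearizes the whole infinite sum of squares, for all $N$ and all configurations at once. The same bound makes $F$ Lipschitz, so the inversion needs only a supporting hyperplane in finite dimensions.

The statement needs one correction. We do not prove part $(i)$ of \cite[Theorem 1]{AC} literally as written, because it is false: it fails for a system with a single configuration (Proposition \ref{prop}), and also for the spherical model. We prove it for exactly those parameters at which it follows from the hypotheses. For all the other parameters we prove it with the limits taken in the order that the original argument supports. Part $(ii)$ is proved as written, with one hypothesis fewer.

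Replacing a square by finitely many of its tangents is an old idea. It is related to the approximating Hamiltonian method \cite{AHM}, was applied to a spin glass with Curie--Weiss interaction by Chen \cite[Theorem 1]{C14}, and is the basis of \cite[Lemma 3]{AC}. The choice $m_p=\partial_pF(\bb)/\beta_p$ in the inversion also comes from \cite{AC}. Our contribution is the uniform bound and the shorter route it allows, the sharp range of validity, and the removal of the differentiability assumption. No result of these papers is used in the proofs.

\section{Legendre duality}

\subsection{Main results}

We work in the setting of \cite{AC}. For $N\geq1$, we are given a finite random measure $\nu_N$ on a space $\Sigma_N$ and random functions $H_{N,1},H_{N,2},\ldots$ on $\Sigma_N$. For each $N$, these objects are mutually independent. Write $\mathcal T=\ell^2(\mathbb N)$. The hypotheses are the following.
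\begin{itemize}
\item[(A0)] Each process $H_{N,p}$ has the same law as $-H_{N,p}$.
\item[(A1)] For some constants $C_1,C_2>0$ and all $N,p\geq1$ and $t>0$,
\[
\e\sup_{\Sigma_N}H_{N,p}\leq\frac{C_1N}{2^{p/2}},
\qquad
\p\Bigl(\Bigl|\sup_{\Sigma_N}H_{N,p}-\e\sup_{\Sigma_N}H_{N,p}\Bigr|\geq t\Bigr)\leq C_2\exp\Bigl(-\frac{2^pt^2}{C_2N}\Bigr).
\]
\item[(A2)] For every $\bb\in\mathcal T$ there is a real number $F(\bb)$ such that, almost surely,
\[
F_N(\bb):=\frac1N\log\int_{\Sigma_N}\exp\Bigl(\sum_{p\geq1}\beta_pH_{N,p}(\sigma)\Bigr)\nu_N(d\sigma)\longrightarrow F(\bb).
\]
\end{itemize}
Let $\mathcal M$ be the set of all sequences with strictly positive entries, and put
\[
\mathcal B=\mathcal M\cap\mathcal T,
\qquad
\mathcal M_*=\Bigl\{\bm\in\mathcal M:\sum_{p\geq1}\frac{2^{-p}}{m_p}<\infty\Bigr\}.
\]
For $\bm\in\mathcal M$, the squared Hamiltonians have free energy
\begin{equation}\label{VN}
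V_N(\bm)=\frac1N\log\int_{\Sigma_N}\exp\Bigl(\sum_{p\geq1}\frac{H_{N,p}(\sigma)^2}{2Nm_p}\Bigr)\nu_N(d\sigma).
\end{equation}
We write $V(\bm)$ for its limit in $\mathbb R\cup\{\infty\}$ when there is one, and $V_{N,k}(\bm)$ for the quantity \eqref{VN} with the sum stopped at $p=k$. For any nonnegative sequence $\bm$, set
\begin{equation}\label{W}
W(\bm)=\sup_{\bb\in\mathcal B}\Bigl(F(\bb)-\frac12\sum_{p\geq1}\beta_p^2m_p\Bigr).
\end{equation}
We say that $F$ is \emph{concave in $\bb^2$} if $\boldsymbol t\mapsto F(\sqrt{t_1},\sqrt{t_2},\ldots)$ is concave on the set of summable $\boldsymbol t\in\mathcal M$.

\begin{theorem}[Legendre duality]\label{duality}
Assume (A0), (A1) and (A2).
\begin{itemize}
\item[$(i)$] For every $\bm\in\mathcal M_*$, almost surely, $V(\bm)$ exists and
\begin{equation}\label{direct}
V(\bm)=W(\bm).
\end{equation}
For every $\bm\in\mathcal M$, almost surely,
\begin{equation}\label{iterated}
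\lim_{k\to\infty}\lim_{N\to\infty}V_{N,k}(\bm)=W(\bm).
\end{equation}
\item[$(ii)$] If $F$ is concave in $\bb^2$, then for every $\bb\in\mathcal B$, almost surely,
\begin{equation}\label{inverse}
F(\bb)=\inf_{\bm\in\mathcal M}\Bigl(V(\bm)+\frac12\sum_{p\geq1}\beta_p^2m_p\Bigr).
\end{equation}
Where $V_N(\bm)$ does not converge, $V(\bm)$ may be taken to be any of its limit points. The infimum over $\mathcal M_*$ has the same value.
\end{itemize}
\end{theorem}

\begin{remark}
In \cite{AC}, formula \eqref{direct} is claimed on all of $\mathcal M$, and $(ii)$ assumes in addition that $F$ is G\^ateaux differentiable. The argument for \eqref{direct} given there applies a bound on $\lim_NV_{N,k}$ at a fixed $N$ and then lets $k\to\infty$. This exchanges the two limits in \eqref{iterated}, which is not allowed in general.
\end{remark}

\begin{remark}
If only finitely many Hamiltonians are present, then $V_{N,k}=V_N$ for all large $k$, and \eqref{iterated} gives \eqref{direct} on all of $\mathcal M$. The applications in \cite{AC} to the random energy model and to the Ising mixed $p$-spin model use a single Hamiltonian, so the correction does not affect them.
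\end{remark}

The proof also identifies the optimizers. The next statement is \cite[Theorem 2]{AC} with $W$ in place of $V$ and with no differentiability assumption.

\begin{theorem}[Optimality]\label{optimal}
Assume (A0), (A1), (A2) and that $F$ is concave in $\bb^2$. At every $\bb\in\mathcal B$ the partial derivatives of $F$ exist, and $\mu_p:=\partial_pF(\bb)/\beta_p\geq0$. The supremum defining $W(\bmu)$ is attained at $\bb$. The function $\bm\mapsto W(\bm)+\frac12\sum_p\beta_p^2m_p$ on nonnegative sequences attains its minimum $F(\bb)$ at $\bmu$.
\end{theorem}

\subsection{Examples}

The two examples below explain the role of $\mathcal M_*$. They are not needed for the proofs.

\subsubsection{A system with one configuration}

\begin{proposition}\label{prop}
There is a system satisfying (A0), (A1) and (A2), with $F\equiv0$, such that $V(\bm)=\infty$ and $W(\bm)=0$ for every $\bm\in\mathcal M\setminus\mathcal M_*$.
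\end{proposition}

\begin{proof}
Let $\Sigma_N$ be a point of mass one, and let $H_{N,p}=2^{-p/2}\sqrt N\,\eta_p$, where the $\eta_p$ are independent uniform random signs. Condition (A0) is clear. Condition (A1) holds with $C_2=2$, because $\e H_{N,p}=0$, $2^pH_{N,p}^2/N=1$ and $2e^{-1/2}>1$. Next,
\[
F_N(\bb)=\frac1{\sqrt N}\sum_{p\geq1}2^{-p/2}\beta_p\eta_p\longrightarrow0,
\qquad
V_N(\bm)=\frac1{2N}\sum_{p\geq1}\frac{2^{-p}}{m_p}.
\]
Thus (A2) holds with $F\equiv0$, so $W\equiv0$. If $\bm\notin\mathcal M_*$, then $V_N(\bm)=\infty$ for every $N$.
\end{proof}

So $\mathcal M_*$ is exactly the set of $\bm$ for which (A0), (A1) and (A2) imply \eqref{direct}. Since $F\equiv0$ here, assuming smoothness or concavity of $F$ does not enlarge this set.

\subsubsection{Spherical mixed $p$-spin model}

In the normalization of \cite{AC}, the measure $\nu_N$ is the uniform probability on a sphere and, for each $\sigma$, the variables $g_p(\sigma)=2^{p/2}N^{-1/2}H_{N,p}(\sigma)$ are independent standard Gaussians. If $m_p\leq2^{-p}$ for all $p$, the exponent in \eqref{VN} is at least $\frac12\sum_pg_p(\sigma)^2$. This series diverges almost surely, so Fubini's theorem gives $V_N(\bm)=\infty$ almost surely. On the other hand,
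\[
\e e^{NF_N(\bb)}=\exp\Bigl(\frac N2\sum_{p\geq1}2^{-p}\beta_p^2\Bigr),
\]
and Markov's inequality gives $F(\bb)\leq\frac12\sum_p2^{-p}\beta_p^2$. Hence $W(\bm)\leq0$ for $m_p=2^{-p}$, and \eqref{direct} fails there.

The parameters in \cite[Theorem 6]{AC} are $m_p=p2^{-p}\int_0^1\alpha(q)q^{p-1}dq$ with $0\leq\alpha\leq1$. They all satisfy $m_p\leq2^{-p}$, so in that theorem $V$ should be read as the iterated limit \eqref{iterated}.

\subsection{Proofs of Theorems \ref{duality} and \ref{optimal}}

Condition (A1) enters only through the random variables
\[
X_p=\sup_{N\geq1}\,\sup_{\sigma\in\Sigma_N}\frac{|H_{N,p}(\sigma)|}{N}.
\]

\begin{lemma}\label{lem}
There is a constant $C$ such that $\e X_p^2\leq C^22^{-p}$ for all $p$. The function $F$ is convex, is invariant under changing the signs of any set of coordinates, and satisfies
\begin{equation}\label{lip}
|F(\bb)-F(\bg)|\leq C\sum_{p\geq1}2^{-p/2}|\beta_p-\gamma_p|\leq C\|\bb-\bg\|_2.
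\end{equation}
The supremum in \eqref{W} may be taken over all of $\mathcal T$.
\end{lemma}

\begin{proof}
By (A0), (A1) and a union bound over $N$ and the two signs,
\[
\p\bigl(2^{p/2}X_p>C_1+t\bigr)\leq2C_2\sum_{N\geq1}e^{-Nt^2/C_2}=\frac{2C_2}{e^{t^2/C_2}-1},\qquad t>0.
\]
This Gaussian tail does not depend on $p$, which gives the moment bound. To get \eqref{lip}, let $N\to\infty$ in $|F_N(\bb)-F_N(\bg)|\leq\sum_pX_p|\beta_p-\gamma_p|$ and take expectations. Each $F_N$ is convex by H\"older's inequality, hence so is $F$. By (A0) and independence, changing signs in $\bb$ preserves the law of $F_N(\bb)$, and therefore its nonrandom limit.

Finally, given $\bb\in\mathcal T$, replace each nonzero entry by its absolute value and each zero entry by $\delta2^{-p}/(1+m_p)$, with $\delta>0$. The new sequence is in $\mathcal B$, and as $\delta\downarrow0$ the expression in \eqref{W} tends to its value at $\bb$.
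\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{duality}]
Write $x_p=H_{N,p}(\sigma)/N$. Completing the square gives
\begin{equation}\label{square}
\frac{x_p^2}{2m_p}=\beta_px_p-\frac{\beta_p^2m_p}{2}+\frac{m_p}{2}\Bigl(\beta_p-\frac{x_p}{m_p}\Bigr)^2.
\end{equation}
The last term is nonnegative, so for all $\bb\in\mathcal B$ and $\bm\in\mathcal M$,
\begin{equation}\label{lower}
F_N(\bb)\leq V_N(\bm)+\frac12\sum_{p\geq1}\beta_p^2m_p.
\end{equation}
Applying this along a maximizing sequence for \eqref{W}, we get $\liminf_NV_N(\bm)\geq W(\bm)$ almost surely.

For the upper bound, let $\bm\in\mathcal M_*$. By Lemma \ref{lem}, the sum $\sum_pX_p^2/m_p$ has finite expectation. Fix an outcome for which this sum is finite and $F_N(\bb)\to F(\bb)$ for each of the countably many finitely supported rational sequences $\bb$. Given $\varepsilon>0$, choose positive integers $k$ and $n$ with
\[
\sum_{p>k}\frac{X_p^2}{m_p}\leq\varepsilon,
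\qquad
\frac1{n^2}\sum_{p\leq k}m_p\leq\varepsilon.
\]
Let $S$ be the set of $\bb$ that vanish beyond $k$ and satisfy $n\beta_p\in\mathbb Z$ and $|\beta_p|\leq X_p/m_p$ for $p\leq k$. It is finite and does not depend on $N$. For any $N$ and $\sigma$, round $x_p/m_p$ toward zero to a multiple of $1/n$, for each $p\leq k$. This produces an element of $S$ for which the last terms of \eqref{square} sum to at most $\varepsilon$. Hence
\[
\exp\Bigl(\sum_{p\geq1}\frac{H_{N,p}(\sigma)^2}{2Nm_p}\Bigr)
\leq e^{N\varepsilon}\sum_{\bb\in S}\exp\Bigl(\sum_{p\geq1}\beta_pH_{N,p}(\sigma)-\frac N2\sum_{p\geq1}\beta_p^2m_p\Bigr).
\]
Integrating against $\nu_N$, we find
\[
V_N(\bm)\leq\varepsilon+\frac{\log|S|}{N}+\max_{\bb\in S}\Bigl(F_N(\bb)-\frac12\sum_{p\geq1}\beta_p^2m_p\Bigr).
\]
By the last assertion of Lemma \ref{lem}, $\limsup_NV_N(\bm)\leq\varepsilon+W(\bm)$. This proves \eqref{direct}.

Now let $\bm\in\mathcal M$ and $k\geq1$ be arbitrary. Replace $H_{N,p}$ by $0$ and $m_p$ by $1$ for $p>k$. The new system satisfies (A0), (A1) and (A2), and the new sequence is in $\mathcal M_*$. So \eqref{direct} shows that $\lim_NV_{N,k}(\bm)$ is the supremum of $F(\bb)-\frac12\sum_p\beta_p^2m_p$ over the $\bb\in\mathcal T$ that vanish beyond $k$. By Lemma \ref{lem}, these suprema increase to $W(\bm)$. This proves \eqref{iterated} and completes $(i)$.

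We turn to $(ii)$. Fix $\bb\in\mathcal B$, and let $D_p^-$ and $D_p^+$ be the left and right derivatives of $F$ at $\bb$ in the $p$th coordinate. Convexity gives $D_p^-\leq D_p^+$, while concavity in $\beta_p^2$ gives $D_p^+\leq D_p^-$. So $\partial_pF(\bb)$ exists. It is nonnegative because $F$ is even and convex in $\beta_p$, and it is at most $C2^{-p/2}$ by \eqref{lip}. Thus $\mu_p=\partial_pF(\bb)/\beta_p$ satisfies $\mu_p\geq0$ and $\sum_p\beta_p^2\mu_p<\infty$.

The concave function $(t_1,\ldots,t_k)\mapsto F(\sqrt{t_1},\ldots,\sqrt{t_k},\beta_{k+1},\ldots)$ on $(0,\infty)^k$ has a supporting hyperplane at $(\beta_1^2,\ldots,\beta_k^2)$. Its slopes must be the partial derivatives there, which are $\mu_p/2$. So for every $\bg\in\mathcal B$,
\[
F(\gamma_1,\ldots,\gamma_k,\beta_{k+1},\ldots)-\frac12\sum_{p\leq k}\gamma_p^2\mu_p\leq F(\bb)-\frac12\sum_{p\leq k}\beta_p^2\mu_p.
\]
Let $k\to\infty$, using \eqref{lip}, and take the supremum over $\bg$. Since equality holds at $\bg=\bb$, we obtain
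\begin{equation}\label{tangent}
W(\bmu)=F(\bb)-\frac12\sum_{p\geq1}\beta_p^2\mu_p.
\end{equation}
For $\varepsilon>0$, the sequence $m_p=\mu_p+\varepsilon$ is in $\mathcal M_*$. By $(i)$, almost surely $V(\bm)=W(\bm)\leq W(\bmu)$, and so
\[
V(\bm)+\frac12\sum_{p\geq1}\beta_p^2m_p\leq F(\bb)+\frac\varepsilon2\sum_{p\geq1}\beta_p^2.
\]
Letting $\varepsilon\downarrow0$ along a sequence shows that the infimum in \eqref{inverse}, even over $\mathcal M_*$, is at most $F(\bb)$. Conversely, on the event that $F_N(\bb)\to F(\bb)$, inequality \eqref{lower} gives $F(\bb)\leq\liminf_NV_N(\bm)+\frac12\sum_p\beta_p^2m_p$ for all $\bm\in\mathcal M$ simultaneously. This proves $(ii)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{optimal}]
The existence and the sign of $\mu_p$ were shown above. By definition, $W(\bm)+\frac12\sum_p\beta_p^2m_p\geq F(\bb)$ for every nonnegative $\bm$. Both claims about optimizers now follow from \eqref{tangent}.
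\end{proof}

\begin{thebibliography}{9}

\bibitem{AC15}
A. Auffinger and W.-K. Chen.
The Legendre structure of the Parisi formula.
\emph{Comm. Math. Phys.} \textbf{348} (2016), 751--770.

\bibitem{AC}
A. Auffinger and W.-K. Chen.
A duality principle in spin glasses.
\emph{Electron. J. Probab.} \textbf{22} (2017), paper no. 61. arXiv:1605.01716.

\bibitem{AHM}
N. N. Bogolyubov Jr., I. G. Brankov, V. A. Zagrebnov, A. M. Kurbatov and N. S. Tonchev.
Some classes of exactly soluble models of problems in quantum statistical mechanics: the method of the approximating Hamiltonian.
\emph{Russian Math. Surveys} \textbf{39} (1984), no. 6, 1--50.

\bibitem{C14}
W.-K. Chen.
On the mixed even-spin Sherrington--Kirkpatrick model with ferromagnetic interaction.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{50} (2014), 63--83. arXiv:1105.2604.

\bibitem{G03}
F. Guerra.
Broken replica symmetry bounds in the mean field spin glass model.
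\emph{Comm. Math. Phys.} \textbf{233} (2003), 1--12.

\bibitem{G15}
F. Guerra.
Legendre structures in statistical mechanics for ordered and disordered systems.
In \emph{Advances in Disordered Systems, Random Processes and Some Applications}, Cambridge University Press, 2016.

\bibitem{Panchenko}
D. Panchenko.
The Parisi formula for mixed $p$-spin models.
\emph{Ann. Probab.} \textbf{42} (2014), 946--958.

\bibitem{Parisi}
G. Parisi.
A sequence of approximated solutions to the S-K model for spin glasses.
\emph{J. Phys. A} \textbf{13} (1980), L115--L121.

\bibitem{Talagrand}
M. Talagrand.
The Parisi formula.
\emph{Ann. of Math. (2)} \textbf{163} (2006), 221--263.

\end{thebibliography}

\end{document}
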